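\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,geometry,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of explosion for the stochastic heat equation with superlinear reaction term and polynomially growing multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\partial_t u=\partial_x^2u+u^\beta+\sigma(u)\dot W$ on the circle, where $\dot W$ is space-time white noise and $\sigma(u)=u^\gamma$ for large $u$. Salins and Zhang proved that solutions can explode when $\beta>1$ and either $0<\gamma\le\frac\beta2$ or $\frac\beta2<\gamma<\frac{\beta+3}{4}$. We give a short proof of their theorem. For $\gamma<\frac{\beta+3}{4}$ we freeze the reaction term at a lower bound for the solution. The classical H\"older continuity of stochastic convolutions then shows that this lower bound doubles again and again. For $\gamma\le\frac\beta2$ one exponential martingale is enough. In both cases large initial data explode with probability close to one.
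\end{abstract}

\section{Introduction}

Our subject is finite time explosion for the equation
\begin{align}
\begin{cases}
\frac{\partial u}{\partial t}(t,x)=\frac{\partial^2}{\partial x^2}u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x), & x\in D,\ t>0,\\
u(t,-\pi)=u(t,\pi), & t>0,\\
u(0,x)=u_0(x)\ge 0, & x\in D.
\end{cases}\label{eq:SPDE}
\end{align}
Here $D=[-\pi,\pi]$ with its endpoints identified, and $\dot W$ is space-time white noise. For $z\ge0$ the coefficients are
\begin{align}
b(z)=z^\beta\quad\text{and}\quad
\sigma(z)=\begin{cases} z\wedge z^\gamma, & 0<\gamma<1,\\ z^\gamma, & \gamma\ge1,\end{cases}\label{eq:coeff}
\end{align}
where $\beta>1$. Without noise, every nontrivial solution blows up \cite{Kaplan}. With noise, the following is known.

\begin{itemize}[labelwidth=2em, labelsep=0.5em, align=left, itemsep=0pt]
\item[(A)] For $\gamma\in(0,\frac\beta2]$, explosion can occur \cite{SZ}. We reprove this in Section \ref{S:mass}.
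\item[(B)] For $\beta\in(1,3)$ and $\gamma\in(\frac\beta2,\frac{\beta+3}{4})$, explosion can occur \cite{SZ}. We reprove this in Section \ref{S:doubling}.
\item[(C)] For $\gamma>\frac32$, explosion can occur even without the reaction term \cite{Mueller2000}, and hence also with it.
\item[(D)] For $\gamma\in(\frac{1+\beta}{2},\frac32]$, solutions are global \cite{Salins2026}.
\end{itemize}
Salins and Zhang \cite{SZ} conjecture that solutions are global for the remaining parameters. We do not address that question.

When $b\equiv0$, the threshold $\gamma=\frac32$ was found by Mueller and Sowers \cite{Mueller1991,MS1993,Mueller2000}, and Salins \cite{Salins2025} settled the critical case. When the noise is additive, explosion is decided by the Osgood condition $\int_1^\infty dz/b(z)<\infty$, as shown by Fern\'andez Bonder and Groisman \cite{BG} and Foondun and Nualart \cite{FN}.

Joseph and Ovhal \cite{JO} extended the Osgood criterion to multiplicative noise with $|\sigma(z)/z|\le C(b(z)/z)^{\frac14-\eta}$ for some $\eta>0$. For powers, this is the inequality $\gamma<\frac{\beta+3}{4}$. They follow the solution through the levels $2^k$ and show that each passage takes a time of order $2^k/b(2^k)$. Their theorem also restricts the growth of $b$ \cite[Assumption 1.1(3)]{JO}, and for $b(z)=z^\beta$ this forces $\beta<1+2^{-10}$.

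Salins and Zhang \cite{SZ} reached all of region (B) by applying It\^o's formula to a function of the $L^1$ norm. The It\^o correction there involves $\int u^{2\gamma}dx$, so they must keep the $L^\infty$ norm below a power of the $L^1$ norm. This takes a priori bounds on the drift and quadratic variation of the $L^1$ norm, moment estimates for both convolutions in the mild equation, two auxiliary exponents, and a chain of stopping times.

Our proof for region (B) needs no upper bound on $u$. Suppose that $u(0,\cdot)\ge2L$. By the comparison principle, $u$ lies above the solution $v$ that starts from the constant $2L$ and has the smaller reaction term $b(v\wedge L)$. While $v>L$ this term is constant, so
\begin{align}
v(t,x)=2L+tL^\beta+Z(t,x),\label{eq:idea}
\end{align}
where $Z$ is a stochastic convolution. By the time $h=3L^{1-\beta}$, the deterministic part of \eqref{eq:idea} has risen from $2L$ to $5L$. Stochastic convolutions are H\"older continuous in time of every order below $\frac14$, so $Z$ has size about $L^\gamma h^{1/4}$. This is much smaller than $L$ precisely when $\gamma<\frac{\beta+3}{4}$. The lower bound $2L$ therefore becomes $4L$ with high probability. Repeating the step at deterministic times gives explosion, because the durations and the failure probabilities both form geometric series.

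The ingredients have precedents. The dyadic levels and their time scale are those of \cite{JO}. Khoshnevisan, Kim, Mueller and Shiu \cite[Section 5]{KKMS} bound the spatial minimum from below by a sequence of simpler comparison solutions, in order to keep a solution away from zero. Lemma \ref{lem:minimum} below is a fixed-time version of their device. Our observation is that, at large heights, this device removes the need for any growth restriction on $b$ and replaces the whole $L^1$--$L^\infty$ analysis of \cite{SZ}. In region (A) we use the $L^1$ norm, as \cite{SZ} does, but we replace the Lyapunov function and its exit times by a pathwise form of Kaplan's argument \cite{Kaplan}.

Section \ref{S:setup} states the assumptions and the results. Section \ref{S:minimum} proves the lower bound for the spatial minimum. Sections \ref{S:mass} and \ref{S:doubling} prove the main theorem in its two cases. Section \ref{S:general}, which the main theorem does not use, treats arbitrary nontrivial initial data.

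\section{Assumptions, definitions and results}\label{S:setup}

The heat kernel of $D$ is
\begin{align}
G(t,x)=\frac1{2\pi}\sum_{k\in\mathbb Z}e^{-k^2t+ikx}=\sum_{k\in\mathbb Z}\frac{e^{-(x+2\pi k)^2/4t}}{\sqrt{4\pi t}},\qquad t>0.\label{eq:kernel}
\end{align}
It is positive and has integral one over $D$. We set $G(t,\cdot)=0$ for $t\le0$.

\begin{assumption}\label{A1}
The functions $b$ and $\sigma$ are given by \eqref{eq:coeff} on $[0,\infty)$ and vanish on $(-\infty,0]$. The exponents satisfy $\beta>1$, $\gamma>0$ and
\begin{align}
\gamma\le\frac\beta2\qquad\text{or}\qquad\gamma<\frac{\beta+3}{4}.
\end{align}
\end{assumption}
Since $\frac\beta2<\frac{\beta+3}{4}$ only when $\beta<3$, this is exactly the union of regions (A) and (B).

\begin{assumption}\label{A2}
The initial condition $u_0\in C(D)$ is deterministic and nonnegative.
\end{assumption}

For a bounded predictable random field $\varphi$, let $Z^\varphi$ be the continuous version of
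\begin{align}
Z^\varphi(t,x):=\int_0^t\int G(t-s,x-y)\varphi(s,y)W(dyds).
\end{align}
By the local property of stochastic integrals, if $\varphi$ and $\psi$ agree up to a stopping time, then so do $Z^\varphi$ and $Z^\psi$.

Call a function on $\mathbb R$ \emph{admissible} if it is globally Lipschitz, nondecreasing, and zero on $(-\infty,0]$. For admissible $f$ and $g$, we say that $w$ \emph{solves the $(f,g)$ equation} if
\begin{align}
w(t,x)=\int G(t,x-y)w(0,y)dy+\int_0^t\int G(t-s,x-y)f(w(s,y))dyds+Z^{g(w)}(t,x),\label{eq:mild}
\end{align}
where the last term is defined by localization if $g$ is unbounded. For each initial condition in $C(D)$ there is a unique continuous solution, and the solutions form a Markov process in $C(D)$ \cite{DZ,Walsh}.

The cutoffs $b_n(z):=b(z\wedge n)$ and $\sigma_n(z):=\sigma(z\wedge n)$, $n\in\mathbb N$, are admissible. Let $u_n$ solve the $(b_n,\sigma_n)$ equation with initial condition $u_0$, and put
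\begin{align}
\tau_n^\infty:=\inf\Big\{t>0:\sup_{x\in D}|u_n(t,x)|>n\Big\},\qquad \tau_\infty^\infty:=\sup_n\tau_n^\infty.
\end{align}
By uniqueness, $u_m=u_n$ up to time $\tau_n^\infty$ whenever $m>n$. So $\tau_n^\infty$ is nondecreasing in $n$, and the $u_n$ fit together into the \emph{local mild solution} $u$ of \eqref{eq:SPDE}, with \emph{explosion time} $\tau_\infty^\infty$. These are the definitions used in \cite{SZ}.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{A1} and \ref{A2}, there are positive constants $C$, $\delta$ and $L_0$, depending only on $\beta$ and $\gamma$, such that if $L\ge L_0$ and $u_0\ge2L$, then
\begin{align}
\mathbb P\big(\tau_\infty^\infty>CL^{1-\beta}\big)\le CL^{-\delta}.\label{eq:main}
\end{align}
In particular, $\mathbb P(\tau_\infty^\infty<\infty)>0$ whenever $u_0$ is a sufficiently large constant.
\end{theorem}

The last sentence gives \cite[Theorem 1]{SZ}. It is remarked in \cite{SZ} that a support theorem extends the conclusion to all nontrivial initial data. We include a direct proof of this as well.

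\begin{corollary}\label{cor:general}
Under Assumptions \ref{A1} and \ref{A2}, if $u_0\not\equiv0$, then $\mathbb P(\tau_\infty^\infty<\infty)>0$.
\end{corollary}

Integrals without limits are over $D$. The letter $C$ stands for constants that may vary, but that never depend on $n$, $L$ or $u_0$.

\section{Lower bound for the spatial minimum}\label{S:minimum}

We use the classical comparison principle \cite{GM,Kotelenez}. See \cite[Theorem A.1]{CHT} for its statement on the circle.

\begin{proposition}\label{prop:comparison}
Let $f_1\le f_2$ and $g$ be admissible, and let $w_i$ solve the $(f_i,g)$ equation, with the same noise for $i=1,2$. If the initial conditions are deterministic and $0\le w_1(0,\cdot)\le w_2(0,\cdot)$, then almost surely $w_1(t,x)\le w_2(t,x)$ for all $t\ge0$ and $x\in D$.
\end{proposition}

Taking $w_1\equiv0$ shows that $u_n\ge0$. The only estimate on stochastic convolutions that we need is their H\"older continuity \cite{Walsh}. We recall the proof.

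\begin{lemma}\label{lem:holder}
For each $a\in(0,\frac14)$ there is a constant $C_a$ such that, for all predictable $\varphi$ with $|\varphi|\le K$, all $h\in(0,1]$ and all $\lambda>0$,
\begin{align}
\mathbb P\Big(\sup_{t\le h}\sup_{x\in D}|Z^\varphi(t,x)|\ge\lambda\Big)\le\frac{C_aKh^a}{\lambda}.
\end{align}
\end{lemma}

\begin{proof}
By linearity we may take $K=1$. Let $t,t'\in[0,1]$ and $x,x'\in D$, and put $r:=|t-t'|+|x-x'|^2$. Parseval's identity and \eqref{eq:kernel} give
\begin{align*}
\int_0^1\int|G(t-s,x-y)-G(t'-s,x'-y)|^2dyds\le Cr+C\sum_{k\ge1}(r\wedge k^{-2})\le C\sqrt r.
\end{align*}
Hence, by the Burkholder--Davis--Gundy inequality, for every $p\ge2$,
\begin{align*}
\mathbb E|Z^\varphi(t,x)-Z^\varphi(t',x')|^p\le C(p)\big(|t-t'|+|x-x'|\big)^{p/4}.
\end{align*}
Choose $p$ with $a<\frac14-\frac2p$. Kolmogorov's continuity theorem \cite[Theorem I.2.1]{RY} shows that the $a$-H\"older constant $H$ of $Z^\varphi$ on $[0,1]\times D$ satisfies $\mathbb EH\le C_a$. Since $Z^\varphi(0,\cdot)=0$, we have $|Z^\varphi(t,x)|\le Ht^a$. Markov's inequality finishes the proof.
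\end{proof}

The next lemma is the key step. It involves the reaction term only through its value at one point.

\begin{lemma}\label{lem:minimum}
Let $f$ and $g$ be admissible, and let $w$ solve the $(f,g)$ equation with $w(0,\cdot)\ge2\ell>0$. Then for all $h\in(0,1]$ and $a\in(0,\frac14)$,
\begin{align}
\mathbb P\Big(\min_{x\in D}w(h,x)\le\ell+hf(\ell)\Big)\le\frac{C_a\,g\big(3\ell+hf(\ell)\big)\,h^a}{\ell}.
\end{align}
\end{lemma}

\begin{proof}
Let $v$ solve the $(f(\cdot\wedge\ell),g)$ equation with $v(0,\cdot)\equiv2\ell$. By Proposition \ref{prop:comparison}, $v\le w$.

Put $M:=3\ell+hf(\ell)$, and let $\rho$ be the first time at which $v(t,x)\notin(\ell,M)$ for some $x$. Up to time $\rho$, the reaction term $f(v\wedge\ell)$ equals the constant $f(\ell)$, and $g(v)$ equals $\varphi:=g(v\wedge M)$. So \eqref{eq:mild} reads
\begin{align}
v(t,x)=2\ell+tf(\ell)+Z^\varphi(t,x),\qquad t\le\rho,\ x\in D.\label{eq:line}
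\end{align}
Suppose that $|Z^\varphi|<\ell$ on $[0,h]\times D$. Then the right side of \eqref{eq:line} lies in $(\ell,M)$ for all $t\le h$. This rules out $\rho\le h$, because by continuity $v(\rho,\cdot)$ takes one of the values $\ell$ and $M$. Hence \eqref{eq:line} holds at $t=h$, and
\begin{align*}
w(h,x)\ge v(h,x)>\ell+hf(\ell)\qquad\text{for all }x\in D.
\end{align*}
Since $0\le\varphi\le g(M)$, Lemma \ref{lem:holder} with $\lambda=\ell$ gives the claimed bound.
\end{proof}

\section{\texorpdfstring{Proof of Theorem \ref{thm:main}: Case $\gamma\le\frac\beta2$}{Proof of Theorem 1: first case}}\label{S:mass}

Let $L\ge1$ be so large that $T:=\frac{2}{\beta-1}L^{1-\beta}\le1$, and fix $n$. Integrating \eqref{eq:mild} in $x$ shows that $I(t):=\int u_n(t,x)dx$ satisfies $I=I(0)+A+N$, where
\begin{align*}
A(t):=\int_0^t\int b_n(u_n(s,y))dyds,\qquad N(t):=\int_0^t\int\sigma_n(u_n(s,y))W(dyds).
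\end{align*}
Because $2\gamma\le\beta$, we have $\sigma_n^2\le1+b_n$, and so $\langle N\rangle(t)\le2\pi t+A(t)$.

The positive martingale $\exp(-N-\frac12\langle N\rangle)$ starts at $1$, so it reaches $e^L$ with probability at most $e^{-L}$. We work on the event that it does not. There $N(t)\ge-L-\pi t-\frac12A(t)$ for all $t$. Since $I(0)\ge4\pi L$,
\begin{align}
I(t)\ge4\pi L-L-\pi+\tfrac12A(t)\ge2\pi L+\tfrac12A(t),\qquad t\le T.\label{eq:mass}
\end{align}
Let $\bar u:=I/2\pi$. Before time $\tau_n^\infty$ the cutoff is inactive, so Jensen's inequality gives $A(t)\ge2\pi\int_0^t\bar u(s)^\beta ds$. Then \eqref{eq:mass} yields
\begin{align*}
\bar u(t)\ge F(t):=L+\frac12\int_0^t\bar u(s)^\beta ds,\qquad t\le T\wedge\tau_n^\infty.
\end{align*}
On this interval $F'\ge\frac12F^\beta$, and therefore
\begin{align*}
0<F(t)^{1-\beta}\le L^{1-\beta}-\frac{\beta-1}{2}\,t.
\end{align*}
The right side vanishes at $t=T$, so $\tau_n^\infty<T$.

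We have shown that $\mathbb P(\tau_n^\infty>T)\le e^{-L}$ for every $n$. These events increase to $\{\tau_\infty^\infty>T\}$, which proves \eqref{eq:main} with $\delta=1$.\qed

\section{\texorpdfstring{Proof of Theorem \ref{thm:main}: Case $\gamma<\frac{\beta+3}{4}$}{Proof of Theorem 1: second case}}\label{S:doubling}

The hypothesis says that $\gamma-1<\frac14(\beta-1)$. So we can choose $a\in(0,\frac14)$ with
\begin{align*}
\delta:=a(\beta-1)-(\gamma-1)>0.
\end{align*}
Let $L$ be so large that $3L^{1-\beta}\le1$. For $k\ge0$ define
\begin{align*}
L_k:=2^kL,\qquad h_k:=3L_k^{1-\beta},\qquad t_k:=\sum_{j<k}h_j,\qquad T:=\sum_{j\ge0}h_j=\frac{3L^{1-\beta}}{1-2^{1-\beta}}.
\end{align*}
Fix $n\ge L$ and consider the events
\begin{align*}
E_k:=\Big\{\min_{x\in D}u_n(t_k,x)\ge2L_k\Big\}.
\end{align*}
The event $E_0$ holds by assumption.

Suppose that $L_k\le n$, so that $h_kb_n(L_k)=3L_k$. We apply the Markov property at time $t_k$, and then Lemma \ref{lem:minimum} with $(f,g)=(b_n,\sigma_n)$, $\ell=L_k$ and $h=h_k$. Here $\ell+hf(\ell)=2L_{k+1}$ and $g(3\ell+hf(\ell))\le(6L_k)^\gamma$. Hence
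\begin{align}
\mathbb P(E_k\setminus E_{k+1})\le\frac{C_a(6L_k)^\gamma h_k^a}{L_k}=CL_k^{-\delta}.\label{eq:step}
\end{align}

Let $m$ be the first index with $L_m>n$. On $E_m$ we have $u_n(t_m,\cdot)>n$, so $\tau_n^\infty\le t_m\le T$. Summing \eqref{eq:step} gives
\begin{align*}
\mathbb P(\tau_n^\infty>T)\le\mathbb P(E_m^c)\le\sum_{k<m}\mathbb P(E_k\setminus E_{k+1})\le CL^{-\delta}.
\end{align*}
Letting $n\to\infty$ proves \eqref{eq:main}. This completes the proof of Theorem \ref{thm:main}.\qed

\section{\texorpdfstring{Proof of Corollary \ref{cor:general}}{Proof of Corollary 2}}\label{S:general}

Fix $a\in(0,\frac14)$, and fix $L\ge L_0\vee1$ for which the right side of \eqref{eq:main} is at most $\frac12$. We show that $u_n$ rises above $2L$ everywhere, at a time and with a positive probability that do not depend on $n$. Step 1 is Mueller's propagation argument \cite{MuellerSupport}.

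\medskip
\noindent\textbf{Step 1: spreading over $D$.} There are an arc $J$ and a number $\ell\in(0,\frac12]$ with $u_0\ge\ell$ on $J$. Choose $h\in(0,1]$ with $\sqrt h\le|J|$ and $40C_ah^a\le\frac12$. Let $J'$ be the set of points within distance $\sqrt h$ of $J$.

Let $v$ solve the $(0,\sigma_n)$ equation with initial condition $u_0\wedge\ell$. Then $v\le u_n$ by Proposition \ref{prop:comparison}. Until $v$ first reaches $2\ell$,
\begin{align*}
v(t,x)=\int G(t,x-y)(u_0(y)\wedge\ell)dy+Z^\varphi(t,x),\qquad 0\le\varphi:=\sigma(v\wedge2\ell)\le2\ell.
\end{align*}
The first term on the right never exceeds $\ell$. For $x\in J'$, the arc $J$ contains an arc of length $\sqrt h$ that lies within distance $2\sqrt h$ of $x$. So by \eqref{eq:kernel}, the first term is at least $\ell/(2e\sqrt\pi)>\ell/10$ when $t=h$ and $x\in J'$.

By Lemma \ref{lem:holder}, $|Z^\varphi|<\ell/20$ on $[0,h]\times D$ with probability at least $\frac12$. On that event $v$ stays below $2\ell$ up to time $h$, and $u_n(h,\cdot)\ge\ell/20$ on $J'$. Using the Markov property, we repeat this $k:=\lceil\pi/\sqrt h\rceil$ times with the same $h$ and obtain
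\begin{align*}
\mathbb P\Big(\min_{x\in D}u_n(kh,x)\ge20^{-k}\ell\Big)\ge2^{-k}.
\end{align*}

\noindent\textbf{Step 2: rising to height $2L$.} Now suppose that $u_0\ge2\ell$ on all of $D$, for some $\ell\in(0,1]$. Choose a new $h\in(0,1]$ with $C_a\sigma(3\ell+2L)h^a/\ell\le\frac12$. Since $hb(\ell)\le1$ and $\sigma(\ell)>0$, there is $\kappa>0$, independent of $n$, such that $f:=b_n+\kappa\sigma_n$ satisfies $hf(\ell)=2L$. Let
\begin{align*}
R:=\exp\big(\kappa W([0,h]\times D)-\pi\kappa^2h\big),\qquad d\mathbb Q:=R\,d\mathbb P.
\end{align*}
By the Cameron--Martin theorem, $W(dyds)-\kappa\,dyds$ is a white noise on $[0,h]\times D$ under $\mathbb Q$. With respect to this noise, $u_n$ solves the $(f,\sigma_n)$ equation. By Lemma \ref{lem:minimum}, the event $E:=\{\min_xu_n(h,x)\ge2L\}$ has $\mathbb Q(E)\ge\frac12$. The Cauchy--Schwarz inequality then gives
\begin{align*}
\mathbb P(E)\ge\frac{\mathbb Q(E)^2}{\mathbb ER^2}\ge\tfrac14e^{-2\pi\kappa^2h}.
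\end{align*}

\noindent\textbf{Step 3: explosion.} By Steps 1 and 2 and the Markov property, there are $t_*>0$ and $c>0$ such that $\mathbb P(\min_xu_n(t_*,x)\ge2L)\ge c$ for every $n$. Restart $u_n$ at time $t_*$ and apply Theorem \ref{thm:main}, recalling that $\tau_n^\infty\le\tau_\infty^\infty$. This gives $\mathbb P(\tau_n^\infty\le t_*+CL^{1-\beta})\ge c/2$ for every $n$. Letting $n\to\infty$ proves the corollary.\qed

\medskip
\noindent\textbf{Remark}: Corollary \ref{cor:general} also holds if $u_0\ge0$ is only bounded and measurable, with $\int u_0\,dx>0$. In that case $u(t,\cdot)$ is continuous for $t>0$, and $\int u(t,x)dx$ is continuous at $t=0$. So there are $s>0$, $n_0\in\mathbb N$, $\ell\in(0,\frac12]$ and an arc $J$ such that, with positive probability, $s<\tau_{n_0}^\infty$ and $u(s,\cdot)\ge\ell$ on $J$. The constants $t_*$ and $c$ depend on the initial condition only through $J$ and $\ell$, so the proof can be started at time $s$.

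\end{document}
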